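\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\mc}{\mathcal}
\newcommand{\im}{{\mathrm{i}}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sharp regularity of the Thue--Morse pressure]{Generalized Thue--Morse measures:\\ sharp regularity of the pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the pressure $p_c(t)$ of the potential $2t\log|\cos\pi(x-c)|$ over the doubling map, for $t>0$. For $c\neq0$, this is a constant multiple of the $L^q$-spectrum of a generalized Thue--Morse measure. We find the exact error in the variational principle of Gohlke, Kesseb\"ohmer and Schindler when a small ball around the singularity is removed. We then show that this error governs the regularity of $c\mapsto p_c(t)$, for which only continuity was known in general. This function is real-analytic if $t$ is an integer. For every other $t>0$, its pointwise H\"older exponent at each $c\ne0$ equals the lower local dimension of the equilibrium measure at the singularity. In this case, it is continuously differentiable away from $c=0$ but of class $C^{2t+1}$ on no interval. We also compute its local H\"older exponent at every point and its asymptotics at $c=0$.
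\end{abstract}

\maketitle

\section{Introduction}

For a H\"older continuous potential over an expanding map, the pressure is the logarithm of a simple eigenvalue of a transfer operator \cite{Bow}. It therefore depends analytically on the potential. Much less is known for a family of unbounded potentials in which the parameter moves the singularity, since any two members of such a family are infinitely far apart in the uniform norm.

In this work we consider the family $\psi^c(x)=2\log|\cos\pi(x-c)|$ over the doubling map. Its equilibrium measures $\mu_c$ are Riesz products, and they describe the diffraction of generalized Thue--Morse sequences. The multifractal analysis of the classical case $c=1/2$ is due to Baake, Gohlke, Kesseb\"ohmer and Schindler \cite{BGKS}. Fan, Schmeling and Shen \cite{FSS21,FSS22} treated general $c$, using a pressure function $p_c(t)$ that only involves measures supported away from the singularity. Gohlke, Kesseb\"ohmer and Schindler \cite{GKS} proved a variational principle for this function and identified it with the $L^q$-spectrum of $\mu_c$. They also showed that $c\mapsto p_c(2)$ is real-analytic, and left the regularity for general $t>0$ open. Gohlke, Lamprinakis and Schmeling \cite{GLS} then proved continuity in $c$ for $t\ge0$. For $t<0$, they extended the variational principle and showed that $c\mapsto p_c(t)$ is discontinuous wherever it is finite. They ask again whether anything beyond continuity holds for general $t>0$. Differentiability in the other variable, at $t=0$, is studied in \cite{NS}.

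We answer this question for all $t>0$ and all $c$. First, we make the variational principle of \cite{GKS} quantitative: the pressure lost by removing a small ball around the singularity is asymptotic to the equilibrium measure of that ball. Our main result says that, unless $t$ is an integer, the same quantity determines how well the pressure can be approximated by polynomials in $c$. This gives the pointwise H\"older exponent at every parameter, with no assumption on the recurrence of the singularity. For integer $t$, the pressure is analytic in $c$.

Several ingredients have a history. The spectral theory in Section~\ref{sec:op} rests on Hennion's theorem \cite{Hen} and on the treatment of weights with zeros by Keane \cite{Kea} and by Conze and Raugi \cite{CR}. For $c\in\{0,1/2\}$, the same operators appear in \cite{FL,CV}. Our error formula is an analogue of the small hole asymptotics in \cite{KL,FP}. H\"older exponents of entropy functions have been studied, for instance, in \cite{CT,BR,DM}. The main difficulty here is to rule out cancellations that would make the pressure smoother than expected. To this end, we rescale the parameter along suitably chosen scales. In the limit, the pressure becomes the convolution of $|x|^{2t}$ with a tangent measure, in the spirit of Preiss \cite{Pre}, of a singular measure. Such a convolution cannot be smooth unless $t$ is an integer.

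\section{Notation and main results}

Let $T$ be the doubling map on $\T=\R/\Z$, let $\rho$ be the distance on $\T$, and let $B_\delta(x)$ be the closed ball of radius $\delta$ around $x$. We write $\mc M_T$ for the set of $T$-invariant Borel probability measures, $h(m)$ for the entropy of $m\in\mc M_T$, and $\N=\{1,2,\dots\}$. The potential
\[
\psi^c(x)\coloneqq2\log|\cos\pi(x-c)|
\]
has its singularity at $\breve c\coloneqq c+1/2$, and its Birkhoff sums are denoted by $\psi^c_n$.

\subsection{The variational principle}
For $t>0$ and $\delta>0$, let
\[
p_c(t)\coloneqq\sup_{m\in\mc M_T}\Bigl(h(m)+t\int\psi^c\dd m\Bigr),
\]
and let $p_c(t;\delta)$ be the same supremum over those $m$ with $\rho(\breve c,\supp m)\ge\delta$. For $t=1$, the unique equilibrium measure is the Riesz product $\mu_c=\prod_{n\ge0}\bigl(1+\cos2\pi(2^nx-c)\bigr)$. With $\mc D_n$ the set of closed dyadic intervals of length $2^{-n}$, its $L^q$-spectrum is
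\[
\beta_{\mu_c}(t)\coloneqq\lim_{n\to\infty}\frac1n\log_2\sum_{I\in\mc D_n}\mu_c(I)^t .
\]

\begin{theorem}[{\cite[Thms.~2.3 and 2.6]{GKS}}]\label{thm:GKS}
For $c\in\T$ and $t>0$, we have
\[
\lim_{n\to\infty}\frac1n\log\sum_{I\in\mc D_n}\exp\bigl(t\sup_I\psi^c_n\bigr)=p_c(t)=\lim_{\delta\searrow0}p_c(t;\delta).
\]
If $c\ne0$, then $p_c(t)=\log(2)\,\beta_{\mu_c}(t)$.
\end{theorem}

Our first result gives the exact speed of convergence in $\delta$. As usual, $\sim$ means that the ratio tends to $1$.

\begin{theorem}\label{thm:rate}
Let $c\ne0$ and $t>0$. Then $t\psi^c$ has a unique equilibrium measure $\mu_{c,t}$, and
\[
p_c(t)-p_c(t;\delta)\sim\mu_{c,t}\bigl(B_\delta(\breve c)\bigr)\qquad\text{as }\delta\searrow0 .
\]
\end{theorem}

\subsection{Dependence on the parameter}
A function $f$ is \emph{$C^r$ at $c$} if $f(c+u)=P(u)+O(|u|^r)$ for a polynomial $P$ of degree at most $r$. We write $p_\bullet(t)$ for the function $c\mapsto p_c(t)$. Its \emph{pointwise H\"older exponent} $H(c,t)$ is the supremum of all $r$ such that it is $C^r$ at $c$. Its \emph{local H\"older exponent} $H_{\loc}(c,t)\le H(c,t)$ is the supremum of all $r$ such that it belongs to the H\"older class $C^r(U)$ for some neighbourhood $U$ of $c$.

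The returns of the singularity to itself are recorded by
\[
d_j\coloneqq|\sin\pi(T^j\breve c-\breve c)|,\qquad
q_n(c)\coloneqq\prod_{j=0}^{n-1}\bigl(d_j+2^{j-n}\bigr),\qquad
\kappa(c)\coloneqq\liminf_{n\to\infty}\frac{-\log_2q_n(c)}{n}.
\]
Note that $d_0=0$, so that $\kappa(c)\in[1,\infty]$. The lower local dimension of a measure $m$ at $x$ is $\underline d_m(x)\coloneqq\liminf_{\delta\searrow0}\log m(B_\delta(x))/\log\delta$. The following is our main result.

\begin{theorem}\label{thm:main}
If $t\in\N$, then $p_\bullet(t)$ is real-analytic on $\T$. If $t\in(0,\infty)\setminus\N$ and $c\neq0$, the following are equivalent for every $r\in(0,\infty)\setminus\N$.
\begin{enumerate}
\item[(a)] $p_\bullet(t)$ is $C^r$ at $c$.
\item[(b)] $p_c(t)-p_c(t;\delta)=O(\delta^r)$.
\item[(c)] $\mu_{c,t}(B_\delta(\breve c))=O(\delta^r)$.
\item[(d)] $\me^{-np_c(t)}q_n(c)^{2t}=O(2^{-nr})$.
\end{enumerate}
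Moreover, for such $t$ and $c$,
\begin{equation}\label{eq:H}
H(c,t)=\underline d_{\mu_{c,t}}(\breve c)=\beta_{\mu_c}(t)+t\,\underline d_{\mu_c}(\breve c)=\frac{p_c(t)}{\log2}+2t\,\kappa(c).
\end{equation}
\end{theorem}

The regularity on intervals involves the maximal average $\overline\alpha_c\coloneqq\sup_{m\in\mc M_T}\int\psi^c\dd m$, which was determined in \cite{FSS21}. We set
\[
\sigma(c,t)\coloneqq2t+\frac{p_c(t)-t\,\overline\alpha_c}{\log2}.
\]

\begin{theorem}\label{thm:local}
For every $t>0$, the function $p_\bullet(t)$ is continuously differentiable on $\T\setminus\{0\}$, with
\begin{equation}\label{eq:deriv}
\partial_c\,p_c(t)=2\pi t\int\tan\pi(x-c)\dd\mu_{c,t}(x).
\end{equation}
If $t\notin\N$, then for every $c\neq0$,
\[
H_{\loc}(c,t)=\sigma(c,t)\qquad\text{and}\qquad\max\{1,2t\}<\sigma(c,t)<2t+1 .
\]
Furthermore, if $t\notin\N$, then $H(c,t)=\sigma(c,t)$ for a residual set of $c$, while $H(c,t)=4t+\beta_{\mu_c}(t)$ for Lebesgue almost every $c$, and $H(c,t)=\infty$ whenever $\breve c$ is periodic.
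\end{theorem}

In particular, $p_\bullet(t)$ is analytic on some interval if and only if $t\in\N$. For example, $p_\bullet(1/2)$ is $C^1$ away from $0$ and has a second order Taylor expansion almost everywhere, but it is $C^2$ on no interval. By Theorem~\ref{thm:GKS}, the same regularity statements hold for $c\mapsto\beta_{\mu_c}(t)$ on $\T\setminus\{0\}$.

\subsection{The special case $c=0$}
Here $p_0(t)=\max\{1-2t,0\}\log2$, see \cite{FSS22}. The kink at $t=1/2$ leads to three regimes. We write $\zeta$ for the Riemann zeta function.

\begin{theorem}\label{thm:zero}
As $c\to0$, we have
\begin{align*}
p_c(t)-p_0(t)&\sim2\pi t\tan(\pi t)\,|c|&&\text{if }0<t<1/2,\\
p_c(t)&\sim\sqrt{2\log(2)\,|c|}&&\text{if }t=1/2,\\
p_c(t)-2t\log\cos\pi c&\sim2(4^t-1)\,\zeta(2t)\,|c|^{2t}&&\text{if }t>1/2 .
\end{align*}
For $t\notin\N$, both $H(0,t)$ and $H_{\loc}(0,t)$ equal $\max\{1,2t\}$ if $t\ne1/2$, and $1/2$ if $t=1/2$.
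\end{theorem}

Thus $p_\bullet(t)$ is $C^1$ on the whole torus precisely when $t>1/2$.

\subsection{Structure of the paper}
Section~\ref{sec:op} collects the spectral properties of the transfer operators. We prove Theorem~\ref{thm:rate} in Section~\ref{sec:rate}, Theorem~\ref{thm:main} in Section~\ref{sec:point}, Theorem~\ref{thm:local} in Section~\ref{sec:local} and Theorem~\ref{thm:zero} in Section~\ref{sec:zero}. Three technical lemmas from Section~\ref{sec:point} are proved in Section~\ref{sec:tech}.

\section{Transfer operators and equilibrium measures}\label{sec:op}

From now on, $t>0$ is fixed, and we write
\[
s=2t,\qquad b=\breve c,\qquad w=w_b=\me^{t\psi^c}=|\sin\pi(\cdot-b)|^s .
\]
Let $s'=\min\{s,1\}$, $\theta=s'/4$ and $\eta=s'-\theta$. We work in the Banach algebra $\mc B$ of complex $\theta$-H\"older functions on $\T$, with norm $\|f\|=\|f\|_\infty+[f]_\theta$. The letter $C$ denotes positive constants that may change from line to line. Since $w$ is $s'$-H\"older, the interpolation inequality $[f]_\theta\le C\|f\|_\infty^{\eta/s'}[f]_{s'}^{\theta/s'}$ gives
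\begin{equation}\label{eq:cont}
\|w_{b+u}-w_b\|\le C|u|^\eta .
\end{equation}
For $v\in\mc B$, let
\[
L_vf(x)=\sum_{Ty=x}v(y)f(y),\qquad v^{(n)}=\prod_{j=0}^{n-1}v\circ T^j .
\]
The map $v\mapsto L_v$ is linear and bounded from $\mc B$ to the operators on $\mc B$. If $0\le v\le1$, pairing the preimages of two nearby points gives
\begin{equation}\label{eq:LY}
[L_v^nf]_\theta\le2^{-n\theta}\|L_v^n1\|_\infty[f]_\theta+C_n\|v\|\,\|f\|_\infty,
\end{equation}
where $C_n$ does not depend on $v$. For $v\ge0$, let $\lambda(v)=\lim_n\|L_v^n1\|_\infty^{1/n}=\inf_n\|L_v^n1\|_\infty^{1/n}$.

\begin{lemma}\label{lem:var}
Let $v\in\mc B$ and $0\le v\le1$. Then $\log\lambda(v)=\sup_{m\in\mc M_T}\bigl(h(m)+\int\log v\dd m\bigr)$. If $\lambda(v)>0$, then $L_v$ is quasi-compact on $\mc B$ with spectral radius $\lambda(v)$, and $\lambda(v)$ is an eigenvalue with a non-negative eigenfunction.
\end{lemma}

\begin{proof}
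For the positive weights $v+\varepsilon$, the formula is classical \cite{Bow}. Let $\varepsilon\searrow0$. The left side converges because it is an infimum of continuous increasing functions of $\varepsilon$. The right side converges because it is the maximum of a decreasing family of upper semicontinuous functions on the compact set $\mc M_T$.

By \eqref{eq:LY} and Hennion's theorem \cite{Hen}, the essential spectral radius is at most $2^{-\theta}\lambda(v)$. The spectral radius is at least $\lambda(v)$, and no eigenvalue has larger modulus, since $|L_v^nf|\le\|f\|_\infty L_v^n1$. Hence there is an eigenvalue of modulus $\lambda(v)$. By the same inequality, the non-negative function $(z-L_v)^{-1}1$ is unbounded as $z\searrow\lambda(v)$. Its leading Laurent coefficient at $\lambda(v)$ is the required eigenfunction.
\end{proof}

We abbreviate $L=L_w$ and $\lambda=\lambda(w)=\me^{p_c(t)}$. Testing with Lebesgue measure gives $\lambda\ge2^{1-s}$. Since $\|w^{(n)}\|_\infty\le\|L^n1\|_\infty\le2^n\|w^{(n)}\|_\infty$, we also have
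\begin{equation}\label{eq:alpha}
\overline\alpha_c=\lim_{t\to\infty}\frac{p_c(t)}t=\lim_{n\to\infty}\frac1n\sup\psi^c_n .
\end{equation}

\begin{lemma}\label{lem:Z}
Let $c\ne0$. If $Z\subset\T$ is closed and non-empty, and $T^{-1}Z\subset Z\cup\{b\}$, then $Z=\T$.
\end{lemma}

\begin{proof}
Suppose that $Z\ne\T$, and let $O=\{T^jb:j\ge0\}$. A point of $Z\setminus O$ would have all its iterated preimages in $Z$, and these are dense. Hence $Z\subset O$, and so $T^{-1}Z\subset O$. Thus $T$ is not injective on $O$, which forces $O$ to be finite. Now $2\,\#Z\le\#Z+1$, so $Z$ is a single point and $T^{-1}Z=Z\cup\{b\}$. This means that $Z=\{0\}$ and $b=1/2$, that is, $c=0$.
\end{proof}

\begin{prop}\label{prop:gap}
Let $(c,t)\neq(0,1/2)$. There are $0\le\varphi\in\mc B$, a probability measure $\nu$ with $\nu(\varphi)=1$, and $\varepsilon>0$ such that
\begin{equation}\label{eq:gap}
\|\lambda^{-n}L^nf-\nu(f)\varphi\|\le C\me^{-\varepsilon n}\|f\|\qquad(f\in\mc B).
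\end{equation}
If $c\ne0$, then $\varphi>0$, the measure $\nu$ has full support and is singular with respect to Lebesgue measure, and $\mu\coloneqq\varphi\nu$ is the unique equilibrium measure of $t\psi^c$. Moreover, in this case $\|w^{(n)}\|_\infty\le C\lambda^n2^{-\gamma n}$ for some $\gamma>0$.
\end{prop}

\begin{proof}
For \eqref{eq:gap}, it suffices to show that $\lambda$ is algebraically simple and is the only eigenvalue of its modulus. Indeed, $\lambda^{-n}L^n$ then converges exponentially fast to a positive projection of rank one.

Let $c\ne0$, and let $\varphi\ge0$ be an eigenfunction from Lemma~\ref{lem:var}. Its zero set is empty by Lemma~\ref{lem:Z}. The function $g=w\varphi/(\lambda\,\varphi\circ T)$ satisfies $L_g1=1$, and $L_g$ is conjugate to $\lambda^{-1}L$. Suppose that $L_gf=zf$ with $|z|=1$ and $f\ne0$. If $|f|$ is maximal at $x$, then $f(y)=zf(x)$ for all $y\in T^{-1}x\setminus\{b\}$. By Lemma~\ref{lem:Z}, $|f|$ is constant, and so $f=z\,f\circ T$ everywhere by continuity. Evaluating at $0$ gives $z=1$, and $f$ is constant by transitivity. There is no Jordan block since $\|L_g^nf\|_\infty\le\|f\|_\infty$. This proves \eqref{eq:gap}.

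We have $\nu(Lf)=\lambda\nu(f)$ for bounded Borel functions $f$. Hence Lemma~\ref{lem:Z} applies to $\supp\nu$, and $\mu$ is invariant. It is mixing by \eqref{eq:gap}, so it is either singular or equal to Lebesgue measure. In the second case, $\nu\circ L=\lambda\nu$ would give $\lambda\,\varphi\circ T=2w\varphi$, which fails at $b$. The potentials $t\psi^c$ and $\log g$ differ by a constant and a continuous coboundary. By Ledrappier's theorem \cite{Led}, their equilibrium measures are the probability measures $m$ with $m\circ L_g=m$, and \eqref{eq:gap} leaves only $m=\mu$. Finally, $g\le1$ with equality only at $c$, and $Tc\neq c$. Thus $\|g^{(2)}\|_\infty<1$, which gives the bound on $w^{(n)}\le C\lambda^ng^{(n)}$.

Let $c=0$. From $2|\cos\pi y|=|\sin2\pi y|/|\sin\pi y|$ we get, for $x\ne0$,
\[
L^nf(x)=|\sin\pi x|^s\sum_{T^ny=x}f(y)\,|2^n\sin\pi y|^{-s}.
\]
Using Riemann sums for $s<1$ and dominated convergence for $s>1$, we obtain
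\begin{equation}\label{eq:zerolimit}
\lim_{n\to\infty}\frac{L^nf(x)}{\max\{2^{1-s},1\}^n}=
\begin{cases}
|\sin\pi x|^s\int f(y)|\sin\pi y|^{-s}\dd y,&s<1,\\[2pt]
f(0)\,|\sin\pi x|^s\sum_{k\in\Z}|\pi(x+k)|^{-s},&s>1 .
\end{cases}
\end{equation}
The limit has rank one. So $\lambda=\max\{2^{1-s},1\}$ is algebraically simple, and no other eigenvalue has this modulus.
\end{proof}

For $(c,t)\ne(0,1/2)$, we may now apply analytic perturbation theory \cite[Ch.~VII]{Kato}. There is a ball $\mc U\subset\mc B$ around $w$ on which $\lambda$, $\varphi$ and $\nu$ extend to bounded, Lipschitz and holomorphic maps $v\mapsto\lambda(v)\in\C$, $\varphi_v\in\mc B$ and $\nu_v\in\mc B^*$, with
\[
L_v\varphi_v=\lambda(v)\varphi_v,\qquad\nu_v\circ L_v=\lambda(v)\nu_v,\qquad\nu_v(1)=\nu_v(\varphi_v)=1 .
\]
Shrinking $\mc U$, we can assume that $\lambda(v)$ dominates the rest of the spectrum, and that $|\lambda(v)|$ and $|\nu_v(\varphi_{\tilde v})|$ are bounded away from $0$ for $v,\tilde v\in\mc U$. If $v=w_{b+u}$, then $\lambda(v)=\me^{p_{c+u}(t)}$ and $\nu_v$ is a probability measure. The eigenvalue equations give
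\begin{equation}\label{eq:diff}
\lambda(v)-\lambda(\tilde v)=\frac{\nu_v\bigl(L_1((v-\tilde v)\varphi_{\tilde v})\bigr)}{\nu_v(\varphi_{\tilde v})}\qquad(v,\tilde v\in\mc U).
\end{equation}

\section{Convergence of the restricted pressure}\label{sec:rate}

In this section $c\neq0$. We start with crude bounds on the measure of balls.

\begin{lemma}\label{lem:balls}
For all $x\in\T$ and $0<\delta<1/2$, we have $\exp(-C\log^2\delta)\le\nu(B_\delta(x))\le C\delta^\gamma$.
\end{lemma}

\begin{proof}
Let $I$ be a half-open interval of length $2^{-n}$, and let $y(z)\in I$ be the solution of $T^ny=z$. Then
\begin{equation}\label{eq:conf}
\nu(I)=\lambda^{-n}\int w^{(n)}(y(z))\dd\nu(z).
\end{equation}
The upper bound follows from Proposition~\ref{prop:gap}. It implies that $\int\log\rho(z,z')\dd\nu(z)\ge-C$ for all $z'$. For $0\le j<n$, we have
\[
w(T^jy(z))\ge\rho(T^jy(z),b)^s\ge\bigl(2^{-n}\rho(z,T^{n-j}b)\bigr)^s .
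\]
Jensen's inequality in \eqref{eq:conf} now gives $\log\nu(I)\ge-Cn^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By Proposition~\ref{prop:gap}, $\mu_{c,t}=\mu$ is unique. Let $\xi=\exp(-\delta^{-s/4})$, with $\delta$ small. Choose $1/\xi$-Lipschitz functions $\omega^\pm\colon\T\to[0,1]$ such that $\omega^-$ vanishes on $B_\delta(b)$ and equals $1$ outside $B_{\delta+\xi}(b)$, while $\omega^+$ vanishes on $B_{\delta-\xi}(b)$ and equals $1$ outside $B_\delta(b)$. Lemma~\ref{lem:var} gives
\[
\log\lambda(\omega^-w)\le p_c(t;\delta)\le\log\lambda(\omega^+w).
\]
Let $\omega$ be either of these functions, and let $v=\omega w$. Then $0\le w-v\le C\delta^s$. Hence $L_v\varphi\ge(\lambda-C\delta^s)\varphi$, and so $\lambda-C\delta^s\le\lambda(v)\le\lambda$.

Let $f\ge0$ satisfy $L_vf=\lambda(v)f$ and $\|f\|_\infty=1$. By \eqref{eq:LY} with a fixed large $n$, we have $\|f\|\le C/\xi$. Also, $\|\lambda^{-1}Lf-f\|_\infty\le C\delta^s$. The operators $\lambda^{-n}L^n$ are uniformly bounded in the supremum norm, so telescoping and \eqref{eq:gap} give
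\[
\|f-\nu(f)\varphi\|_\infty\le Cn\delta^s+C\me^{-\varepsilon n}/\xi\qquad(n\in\N).
\]
With $n=\lceil\delta^{-s/2}\rceil$, the right side tends to $0$. Thus $f=(1+o(1))\,\nu(f)\varphi$ uniformly on $\T$. Integrating the eigenvalue equation against $\nu$ gives $\lambda(v)\nu(f)=\lambda\nu(\omega f)$, and therefore
\[
1-\frac{\lambda(v)}\lambda=\frac{\nu((1-\omega)f)}{\nu(f)}\sim\mu(1-\omega).
\]
By Lemma~\ref{lem:balls}, $|\mu(1-\omega)-\mu(B_\delta(b))|\le C\xi^\gamma=o(\mu(B_\delta(b)))$. The claim follows.
\end{proof}

\section{Pointwise regularity of the pressure}\label{sec:point}

Throughout this section, we write $a_n=\lambda^{-n}q_n(c)^s$ for the quantity in condition~(d).

\subsection{Holomorphic approximations}
Let $(c,t)\ne(0,1/2)$. All constants in this subsection are locally uniform in $c$, because by \eqref{eq:cont} one ball $\mc U$ serves for all nearby parameters.

The idea is to move the weight everywhere except very close to its zero. Fix a smooth function $\chi\colon\R\to[0,1]$ that equals $1$ on $[-\frac18,\frac18]$ and vanishes outside $[-\frac14,\frac14]$. Define $\chi_n$ on $\T$ by $\chi_n(b+x)=\chi(2^nx)$ for $|x|\le1/2$, and let $D_n=\{u\in\C:|u|<2^{-n-5}\}$. For real $u\in D_n$, put
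\[
v_n(u)=\chi_nw_b+(1-\chi_n)w_{b+u}.
\]
Equivalently, $v_n(u)=w_b\,(1+e_{n,u})$, where
\begin{equation}\label{eq:e}
e_{n,u}(b+x)=\bigl(1-\chi(2^nx)\bigr)\bigl((\cos\pi u-\sin\pi u\cot\pi x)^s-1\bigr).
\end{equation}
For $u\in D_n$ and $2^{-n-3}\le|x|\le1/2$, the base of the power is within distance $1/2$ of $1$. Hence \eqref{eq:e} extends $v_n$ to a holomorphic map $D_n\to\mc B$. Let $\mc W_n$ consist of the weights $w_{b+u}$ with $u\in D_n\cap\R$, the weights $v_n(u)$ with $u\in D_n$, and the weights $v_{n+1}(u)$ with $u\in D_{n+1}$. The proof of the next lemma is postponed to Section~\ref{sec:tech}.

\begin{lemma}\label{lem:weights}
There are $C>0$ and $K\in\N$, depending only on $t$, such that every $v\in\mc W_n$ satisfies $\|v-w_b\|\le C2^{-n\eta}$, and for $0\le j<n$ the $\theta$-H\"older norm of $x\mapsto v(T^jb+2^{j-n}x)$ on $[-\frac12,\frac12]$ is at most $(d_j+2^{K+j-n})^s$.
\end{lemma}

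Choose $n_0>K$ such that $\mc W_n\subset\mc U$ for all $n\ge n_0$. Then $|\lambda(v)-\lambda|\le C2^{-n\eta}$ on $\mc W_n$, and so
\begin{equation}\label{eq:power}
(\lambda(v)/\lambda)^n\to1\quad\text{as }n\to\infty,\text{ uniformly in }v\in\mc W_n .
\end{equation}

\begin{lemma}\label{lem:key}
Let $n\ge n_0$, and let $v,\tilde v\in\mc W_n$ agree outside $B_{2^{-n-2}}(b)$. Then
\begin{equation}\label{eq:key}
\lambda(v)-\lambda(\tilde v)=\frac{\lambda(v)^{1-n}\,\nu_v(\Phi)}{\nu_v(\varphi_{\tilde v})},
\end{equation}
where, for $|x|\le1/2$,
\[
\Phi(T^nb+x)=\bigl((v-\tilde v)\varphi_{\tilde v}\bigr)(b+2^{-n}x)\prod_{j=1}^{n-1}v(T^jb+2^{j-n}x).
\]
Moreover, $|\lambda(v)-\lambda(\tilde v)|\le Ca_{n-K}$.
\end{lemma}

\begin{proof}
Insert $\nu_v=\lambda(v)^{1-n}\nu_v\circ L_v^{n-1}$ in the numerator of \eqref{eq:diff}. Each point has at most one preimage under $T^n$ in $B_{2^{-n-2}}(b)$, so $L_v^{n-1}L_1((v-\tilde v)\varphi_{\tilde v})=\Phi$. This function vanishes outside $B_{1/4}(T^nb)$. The H\"older norm is submultiplicative, so Lemma~\ref{lem:weights} gives
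\[
\|\Phi\|\le C\prod_{j=0}^{n-1}(d_j+2^{K+j-n})^s\le C\,q_{n-K}(c)^s .
\]
Together with \eqref{eq:power}, this proves the bound.
\end{proof}

For $n\ge n_0$, the function $\Lambda_n(u)\coloneqq\lambda(v_n(u))$ is holomorphic on $D_n$. Lemma~\ref{lem:key} yields
\begin{align}
|\Lambda_{n+1}(u)-\Lambda_n(u)|&\le Ca_{n-K}\qquad(u\in D_{n+1}),\label{eq:step}\\
|\lambda(w_{b+u})-\Lambda_n(u)|&\le Ca_{n-K}\qquad(u\in D_n\cap\R).\label{eq:tail}
\end{align}
Fix $r>0$, put $J=\lfloor r\rfloor$, and let $P_n$ be the Taylor polynomial of $\Lambda_n$ at $0$ of degree $J$.

\begin{lemma}\label{lem:taylor}
Let $n\ge n_0$ and $A\ge1$, and suppose that $a_k\le A2^{-kr}$ for $1\le k\le n$. Then $|\Lambda_n-P_n|\le CA2^{-nr}$ on $D_{n+1}$, with $C$ independent of $n$ and $A$.
\end{lemma}

\begin{proof}
Write $\Lambda_n=\Lambda_{n_0}+\sum_{k=n_0}^{n-1}(\Lambda_{k+1}-\Lambda_k)$. By \eqref{eq:step} and Cauchy's estimates, the Taylor remainder of the $k$th summand is at most $CA2^{-kr}2^{(k-n)(J+1)}$ on $D_{n+1}$. That of $\Lambda_{n_0}$ is at most $C2^{-n(J+1)}$. Since $J+1>r$, summing gives the claim.
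\end{proof}

\begin{prop}\label{prop:suff}
Let $r\notin\N$ and $A\ge1$, and suppose that $a_k\le A2^{-kr}$ for all $k$. Then $P=\lim_nP_n$ exists, and $|\lambda(w_{b+u})-P(u)|\le CA|u|^r$ for all real $u\in D_{n_0+1}$.
\end{prop}

\begin{proof}
By \eqref{eq:step}, the coefficient of $u^i$ in $P_{k+1}-P_k$ is at most $CA2^{k(i-r)}$ in modulus. Since $i\le J<r$, the limit $P$ exists, and $|P-P_n|\le CA2^{-nr}$ on $D_n$. Given $u\neq0$, choose $n$ with $u\in D_{n+1}\setminus D_{n+2}$, and combine this bound with \eqref{eq:tail} and Lemma~\ref{lem:taylor}.
\end{proof}

\subsection{Rescaling along record scales}
Let $c\ne0$ and $r>0$, and suppose that $a_n2^{nr}$ is unbounded. We call $n\ge2$ a \emph{record} if $a_k2^{kr}\le a_n2^{nr}$ for all $k\le n$. There are infinitely many records, and $a_n2^{nr}\to\infty$ along them. Each record satisfies $a_{n-1}\le2^ra_n$, so that $q_{n-1}(c)\le Cq_n(c)$.

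This last inequality gives compactness, however closely the orbit of $b$ returns to $b$. Fix a real representative of $b$, and define the entire functions
\[
F_n(x,y)=\prod_{j=1}^{n-1}\frac{\sin\pi\bigl((2^j-1)b+2^{j-n}x-2^{-n}y\bigr)}{d_j+2^{j-n}}\qquad(x,y\in\C).
\]
The following two lemmas are also proved in Section~\ref{sec:tech}.

\begin{lemma}\label{lem:compact}
Suppose that $q_{n-1}(c)\le Cq_n(c)$ along a sequence $n\to\infty$. Then, along a subsequence, $F_n(x,y)\to F(x)$ locally uniformly on $\C^2$, where $F$ is entire, independent of $y$, and not identically zero.
\end{lemma}

\begin{lemma}\label{lem:elliptic}
Let $s\in(0,\infty)\setminus2\N$, and let $\tau$ be a finite measure on $\R$ with compact support. If $y\mapsto\int|x-y|^s\dd\tau(x)$ is $C^\infty$ on an open interval $I$, then $\tau$ has a $C^\infty$ density on $I$.
\end{lemma}

Choose a sequence $\mc N$ of records along which $F_n\to F$ and $T^nb$ converges to some $z\in\T$. Define a measure on $[-\frac14,\frac14]$ by
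\[
\dd\tau(x)=\chi(x)\,|F(x)|^s\dd\nu(z+x).
\]
The zeros of $F$ are isolated, and $\nu$ is singular with full support. Hence
\begin{equation}\label{eq:tau}
\tau\text{ is singular and gives positive mass to every open subinterval of }(-\tfrac18,\tfrac18).
\end{equation}

\begin{prop}\label{prop:measure}
For $c\ne0$ and all $t,r>0$, we have $\mu(B_\delta(b))=O(\delta^r)$ if and only if $a_n=O(2^{-nr})$.
\end{prop}

\begin{proof}
On $B=B_{2^{-n-2}}(b)$, we have $w\circ T^j\le(d_j+2^{j-n})^s$. Hence $\nu(B)=\lambda^{-n}\nu(L^n1_B)\le a_n$, which gives one implication. If $a_n2^{nr}$ is unbounded, then along $\mc N$,
\[
\frac{\nu(\chi_n)}{a_n}=\int\chi(x)\,|2^n\sin(\pi2^{-n}x)|^s\,|F_n(x,0)|^s\dd\nu(T^nb+x)\longrightarrow\pi^s\int|x|^s\dd\tau(x)>0 .
\]
Since $\varphi>0$, it follows that $2^{nr}\mu(B_{2^{-n}}(b))\to\infty$ along $\mc N$.
\end{proof}

\begin{prop}\label{prop:nec}
Let $c\ne0$, $t\notin\N$ and $r>0$. If $p_\bullet(t)$ is $C^r$ at $c$, then $a_n=O(2^{-nr})$.
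\end{prop}

\begin{proof}
Taking exponentials, we have $\lambda(w_{b+u})=P(u)+O(|u|^r)$ for a polynomial $P$ of degree at most $J$. Suppose that $a_n2^{nr}$ is unbounded. For $n\in\mc N$ and $y\in I\coloneqq(-2^{-6},2^{-6})$, let $u=2^{-n}y$ and
\[
G_n(y)=\frac{\lambda(w_{b+u})-\Lambda_n(u)}{a_n}.
\]
We compute the limit of $G_n$ in two ways. First, write $G_n=E_n-R_n+Q_n$, where
\[
E_n(y)=\frac{\lambda(w_{b+u})-P(u)}{a_n},\qquad R_n(y)=\frac{\Lambda_n(u)-P_n(u)}{a_n},\qquad Q_n(y)=\frac{P(u)-P_n(u)}{a_n}.
\]
Since $a_n2^{nr}\to\infty$, we have $E_n\to0$ uniformly on $I$. As $n$ is a record, Lemma~\ref{lem:taylor} applies with $A=a_n2^{nr}$. It shows that the holomorphic functions $R_n$ are uniformly bounded on the complex disc $|y|<2^{-6}$. By \eqref{eq:tail} and the record property, the $G_n$ are uniformly bounded on $I$. So the polynomials $Q_n$, of degree at most $J$, are uniformly bounded on $I$ as well. By Montel's theorem, a subsequence of $G_n$ converges on $I$ to a real-analytic function $G$.

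Second, fix $y\in I$ and apply \eqref{eq:key} to $v=w_{b+u}$ and $\tilde v=v_n(u)$, so that $v-\tilde v=\chi_n(w_{b+u}-w_b)$. This gives
\[
G_n(y)=\frac{\lambda^n\lambda(v)^{1-n}}{\nu_v(\varphi_{\tilde v})}\int\chi(x)\,2^{ns}\bigl((w_{b+u}-w_b)\varphi_{\tilde v}\bigr)(b+2^{-n}x)\,|F_n(x,y)|^s\dd\nu_v(T^nb+x).
\]
By \eqref{eq:power}, the prefactor tends to $\lambda$. The integrand tends uniformly to
\[
\pi^s\varphi(b)\,\chi(x)\bigl(|x-y|^s-|x|^s\bigr)|F(x)|^s .
\]
Moreover, $T^nb\to z$, and the probability measures $\nu_v$ tend weakly to $\nu$. Hence
\[
G(y)=\lambda\pi^s\varphi(b)\int\bigl(|x-y|^s-|x|^s\bigr)\dd\tau(x).
\]
Since $\varphi(b)>0$ and $s\notin2\N$, Lemma~\ref{lem:elliptic} shows that $\tau$ is absolutely continuous on $I$. This contradicts \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $t\in\N$, then $b\mapsto w_b=\sin^{2t}\pi(\cdot-b)$ is an entire map with values in $\mc B$. Proposition~\ref{prop:gap} applies at every $c\in\T$, so $\log\lambda(w_b)$ is real-analytic.

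Let $t\notin\N$ and $c\neq0$. Conditions (b) and (c) are equivalent by Theorem~\ref{thm:rate}, and (c) and (d) by Proposition~\ref{prop:measure}. Conditions (a) and (d) are equivalent by Propositions~\ref{prop:suff} and~\ref{prop:nec}. Taking suprema over $r$ gives
\[
H(c,t)=\underline d_{\mu_{c,t}}(b)=\log_2\lambda+2t\kappa(c).
\]
Proposition~\ref{prop:measure} also holds for $t=1$, where $\lambda=1$ and $\mu=\mu_c$. It shows that $\underline d_{\mu_c}(b)=2\kappa(c)$. Together with Theorem~\ref{thm:GKS}, this proves \eqref{eq:H}.
\end{proof}

\section{Local regularity and typical parameters}\label{sec:local}

Put $\kappa_*(c)=1-\overline\alpha_c/(2\log2)$, so that $\sigma(c,t)=p_c(t)/\log2+2t\kappa_*(c)$.

\begin{lemma}\label{lem:kappa}
Let $c_0\in\T$ and $\varepsilon>0$. Then $q_n(c)\le C2^{-n(\kappa_*(c_0)-\varepsilon)}$ for all $n$, uniformly for $c$ near $c_0$. Every neighbourhood of $c_0$ contains a point $c$ with $\kappa(c)<\kappa_*(c_0)+\varepsilon$.
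\end{lemma}

\begin{proof}
By \eqref{eq:alpha} and continuity, there are $N\in\N$ and $\delta>0$ such that
\[
\sup_x\prod_{j=0}^{N-1}\bigl(|\sin\pi(T^jx-\breve c)|+\delta\bigr)\le\me^{N\overline\alpha_{c_0}/2}\,2^{N\varepsilon}\qquad\text{if }\rho(c,c_0)<\delta .
\]
In $q_n(c)$, the factor with $j=0$ equals $2^{-n}$, and $2^{j-n}\le\delta$ for all but boundedly many $j$. Grouping the remaining factors into blocks of length $N$ proves the first claim.

Theorem~\ref{thm:GKS} with large $t$ yields $m\in\mc M_T$ with $\breve c_0\notin\supp m$ and $\int\psi^{c_0}\dd m>\overline\alpha_{c_0}-\varepsilon/2$. By the ergodic theorem, some $x\in\supp m$ has Birkhoff average greater than $\overline\alpha_{c_0}-\varepsilon/2$. The iterated preimages of $x$ are dense. So we can choose $c$ arbitrarily close to $c_0$ such that $T^k\breve c=x$ for some $k$, $\breve c\notin\supp m$, and $|\psi^c-\psi^{c_0}|<\varepsilon/2$ on $\supp m$. Then $\breve c$ is not periodic, so $d_j>0$ for all $j\ge1$. Hence $q_n(c)\ge C^{-1}2^{-n}\exp\bigl(\frac12\psi^c_{n-k}(x)\bigr)$, and the second claim follows.
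\end{proof}

\begin{prop}\label{prop:local}
If $(c_0,t)\ne(0,1/2)$, then $H_{\loc}(c_0,t)\ge\sigma(c_0,t)$.
\end{prop}

\begin{proof}
Let $0<r<\sigma(c_0,t)$ with $r\notin\N$. By Lemma~\ref{lem:kappa} and the continuity of $p_\bullet(t)$, we have $a_n\le A2^{-nr}$ with the same $A$ for all $c$ near $c_0$. Proposition~\ref{prop:suff} gives polynomials $P_c$ with $\me^{p_{c+u}(t)}=P_c(u)+O(|u|^r)$, uniformly in $c$. Thus $P_c(u+u')-P_{c+u}(u')=O(|u|^r)$ for $|u'|\le|u|$. All norms on polynomials of degree at most $J$ are equivalent, so
\[
P_{c+u}^{(i)}(0)=P_c^{(i)}(u)+O(|u|^{r-i})\qquad(0\le i\le J).
\]
Therefore $P_c^{(i)}(0)$ is the $i$th derivative of $c\mapsto\me^{p_c(t)}$, and the $J$th derivative is $(r-J)$-H\"older.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $c\neq0$. The last statement of Proposition~\ref{prop:gap} and \eqref{eq:alpha} give $p_c(t)>t\overline\alpha_c$, that is, $\sigma>2t$. The unique equilibrium measure $\mu$ differs from Lebesgue measure, which is the unique measure of maximal entropy. Hence
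\[
(1-2t)\log2<p_c(t)=h(\mu)+t\int\psi^c\dd\mu<\log2+t\overline\alpha_c .
\]
Since $\overline\alpha_c\le0$, this gives $1<\sigma<2t+1$.

By Proposition~\ref{prop:local}, $p_\bullet(t)$ is $C^1$ near $c$. By Proposition~\ref{prop:suff}, its derivative at $c$ is $\lim_n\Lambda_n'(0)/\lambda$. From \eqref{eq:diff} and \eqref{eq:e} we get
\[
\frac{\Lambda_n'(0)}\lambda=\pi s\int(1-\chi_n(x))\tan\pi(x-c)\dd\mu(x).
\]
Proposition~\ref{prop:measure} shows that $\mu(B_\delta(b))=O(\delta^r)$ for some $r>1$. So dominated convergence yields \eqref{eq:deriv}.

Now let $t\notin\N$. By \eqref{eq:H} and Lemma~\ref{lem:kappa}, we have $\liminf_{c'\to c}H(c',t)\le\sigma(c,t)$. Together with Proposition~\ref{prop:local}, this gives $H_{\loc}(c,t)=\sigma(c,t)$.

It remains to evaluate $\kappa$. The function $\kappa_*$ is continuous by \cite[Thm.~2.6]{GLS}. Hence the sets
\[
\bigl\{c:-\tfrac1n\log_2q_n(c)<\kappa_*(c)+\tfrac1N\text{ for some }n\ge N\bigr\}\qquad(N\in\N)
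\]
are open. By Lemma~\ref{lem:kappa}, they are dense, and $\kappa=\kappa_*$ on their intersection.

For almost every $c$, we have $\frac1n\sum_{j=1}^n\log_2d_j\to-1$ by \cite[Sec.~3]{FSS22}. The maps $b\mapsto(2^j-1)b$ preserve Lebesgue measure, so the Borel--Cantelli lemma gives $\inf_{j\ge1}j^2d_j>0$ almost surely. For such $c$, we have $\sum_{j=1}^{n-1}\log(1+2^{j-n}/d_j)=O(\log^2n)$, and hence $\kappa(c)=2$.

Finally, if $\breve c$ has period $k$, then $d_j=0$ for all multiples $j$ of $k$. So $q_n(c)$ decays faster than exponentially, and $\kappa(c)=\infty$.
\end{proof}

\section{The pressure near $c=0$}\label{sec:zero}

In this section only, we index by $c$. Thus $w_c=|\cos\pi(\cdot-c)|^s$, and $L_c$, $\lambda_c$, $\varphi_c$, $\nu_c$ are the corresponding objects. The eigenvalue equation at $x=0$ reads
\begin{equation}\label{eq:at0}
\bigl(\lambda_c-|\cos\pi c|^s\bigr)\varphi_c(0)=|\sin\pi c|^s\,\varphi_c(\tfrac12).
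\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
\emph{The case $s>1$.} Here $\varphi_c\to\varphi_0$ uniformly. By \eqref{eq:zerolimit}, we have $\varphi_0(0)=1$ and
\[
\varphi_0(\tfrac12)=\sum_{k\in\Z}|\pi(k+\tfrac12)|^{-s}=2(2^s-1)\zeta(s)\pi^{-s}.
\]
The asymptotics now follow from \eqref{eq:at0}.

\emph{The case $s<1$.} By \eqref{eq:zerolimit}, $\varphi_0$ is a multiple of $|\sin\pi x|^s$ and $\dd\nu_0=\dd x/\varphi_0$. Formula \eqref{eq:diff} with $v=w_0$ and $\tilde v=w_c$ becomes
\[
\Bigl(\frac{\lambda_c}{\lambda_0}-1\Bigr)\nu_0(\varphi_c)=\int\Bigl(\frac{w_c}{w_0}-1\Bigr)\frac{\varphi_c}{\varphi_0}\dd x .
\]
We have $\|\varphi_c-\varphi_0\|_\infty=O(|c|^\eta)$ and $\int|w_c/w_0-1|\,\varphi_0^{-1}\dd x=O(|c|\log(1/|c|))$. So replacing $\varphi_c$ by $\varphi_0$ on the right costs $o(|c|)$. Under Lebesgue measure, $\tan\pi x$ has the Cauchy distribution. Poisson's formula for the function $\operatorname{Re}\bigl((-\im z)^s\bigr)$ on the upper half plane, whose boundary values are $\cos(\pi s/2)|z|^s$, gives
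\[
\int\frac{w_c}{w_0}\dd x=\int|\cos\pi c+\sin\pi c\tan\pi x|^s\dd x=\frac{\cos(\pi s/2-\pi s|c|)}{\cos(\pi s/2)}=1+\pi s\tan(\pi s/2)|c|+O(c^2).
\]
This proves the asymptotics.

In these two cases, if $t\notin\N$, the asymptotics show that $H(0,t)\le\max\{1,s\}$. Since $\overline\alpha_0=0$, Proposition~\ref{prop:local} gives $H_{\loc}(0,t)\ge\sigma(0,t)=\max\{1,s\}$.

\emph{The case $s=1$.} Now $\theta=1/4$, $\|L_c-L_0\|=O(|c|^{3/4})$ and $\lambda_0=1\le\lambda_c$. Upper semicontinuity of the spectral radius gives $\lambda_c\to1$. For $c\ne0$, we renormalize $\varphi_c$ so that $\|\varphi_c\|_\infty=1$. By \eqref{eq:LY} with a fixed large $n$, these functions are bounded in $\mc B$ as $c\to0$. Consider the bounded functional
\[
\ell(f)=\int\frac{f(x)-f(0)}{|\sin\pi x|}\dd x
\]
on $\mc B$. We have $L_0f(0)=f(0)$ and
\[
\int_{\rho(x,0)>\varepsilon}\frac{L_0f(x)}{|\sin\pi x|}\dd x=\int_{\rho(Ty,0)>\varepsilon}\frac{f(y)}{|\sin\pi y|}\dd y .
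\]
Letting $\varepsilon\searrow0$, we find
\begin{equation}\label{eq:ell}
\ell(L_0f)=\ell(f)+\frac{2\log2}\pi f(0).
\end{equation}
Any uniform limit point $\varphi_*$ of $\varphi_c$ lies in $\mc B$ and satisfies $L_0\varphi_*=\varphi_*$, so $\varphi_*(0)=0$ by \eqref{eq:ell}. Then $\varphi_*/|\sin\pi x|$ is an integrable invariant density for $T$, hence constant. Thus $\varphi_c\to|\sin\pi x|$ uniformly, and $\ell(\varphi_c)\to1$ by dominated convergence.

Put $\varepsilon_c=\lambda_c-\cos\pi c>0$. By \eqref{eq:at0} and \eqref{eq:ell},
\[
\varepsilon_c\,\varphi_c(0)\sim\pi|c|,\qquad\varepsilon_c\,\ell(\varphi_c)=\frac{2\log2}\pi\varphi_c(0)+O(|c|^{3/4}).
\]
Multiplying the second relation by $\varepsilon_c$ and inserting the first gives $\varepsilon_c^2\sim2\log(2)|c|$. This proves the asymptotics, and shows that $H(0,1/2)\le1/2$.

For the converse, let $c\ne0$ be small, so that $\varphi_c\ge1/2$ on $[\frac14,\frac34]$. For $|x|\le1/2$, we then have
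\[
L_c1(x)\le1+w_c\bigl(\tfrac{x+1}2\bigr)\le1+2\lambda_c\varphi_c(x).
\]
Integrating against the probability measure $\nu_c$ gives $\nu_c(\varphi_c)\ge(\lambda_c-1)/(2\lambda_c)\ge C^{-1}|c|^{1/2}$. Also, $\nu_c(\varphi_c/w_c)\le\lambda_c^{-1}\nu_c(L_1\varphi_c)\le2$. Since $|\tan\pi(x-c)|\le1/w_c(x)$, formula \eqref{eq:deriv} yields $|\partial_c\,p_c(1/2)|\le C|c|^{-1/2}$. Hence $p_\bullet(1/2)$ is $1/2$-H\"older near $0$.
\end{proof}

\section{Estimates on weights and products}\label{sec:tech}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
We first note that for each $v\in\mc W_n$ there is $b'\in B_{2^{-n}}(b)$ such that
\begin{align}
|v(x)|\le C\rho(x,b')^s,\quad|v'(x)|&\le C\rho(x,b')^{s-1}&&\text{if }x\ne b',\label{eq:W1}\\
|v(x)-w_b(x)|&\le C2^{-n}\rho(x,b)^{s-1}&&\text{if }\rho(x,b)\ge2^{1-n}.\label{eq:W2}
\end{align}
For $v=w_{b+u}$, take $b'=b+u$ and use the mean value theorem. For $v=v_n(u)$, take $b'=b$. By \eqref{eq:e}, the function $e_{n,u}(b+x)$ vanishes for $|x|\le2^{-n-3}$, and
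\[
|e_{n,u}(b+x)|\le C2^{-n}|x|^{-1},\qquad|e_{n,u}'(b+x)|\le C2^{-n}|x|^{-2}\qquad(0<|x|\le1/2).
\]
This gives \eqref{eq:W1} and \eqref{eq:W2}. The same applies to $v_{n+1}(u)$.

Integrating \eqref{eq:W1}, we obtain for every $R>0$ that
\begin{equation}\label{eq:W3}
|v(x)-v(y)|\le CR^{s-s'}\rho(x,y)^{s'}\qquad(x,y\in B_R(b')).
\end{equation}
In particular, $[v]_{s'}\le C$. By \eqref{eq:W1} and \eqref{eq:W2}, $\|v-w_b\|_\infty\le C2^{-ns'}$. Interpolation gives the first claim.

For the second claim, let $l=2^{j-n}$ and $I=B_{l/2}(T^jb)$. If $\rho(T^jb,b)\le4l$, then $I\subset B_{6l}(b')$. By \eqref{eq:W1} and \eqref{eq:W3}, the norm in question is at most $Cl^s$, which is at most $(2^Kl)^s$ for large $K$.

Otherwise, $\rho(x,b)$ and $\rho(x,b')$ are comparable to $d_j$ on $I$, and $\rho(x,b)\ge2^{1-n}$ there. By \eqref{eq:W1} and \eqref{eq:W2}, we have $|v|\le d_j^s+Cl\,d_j^{s-1}$ and $|v'|\le Cd_j^{s-1}$ on $I$. So the norm is at most $d_j^s(1+Cl/d_j)$. As $l/d_j\le1$, this is at most $(d_j+2^Kl)^s$ for large $K$.
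\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Let $\varepsilon_{j,n}=2^{j-n}/(d_j+2^{j-n})\in(0,1]$. Then
\[
\frac{q_{n-1}(c)}{q_n(c)}=\frac1{d_{n-1}+1/2}\prod_{j=0}^{n-2}(1+\varepsilon_{j,n}).
\]
Hence $\sum_{j<n}\varepsilon_{j,n}\le C$ along the given sequence. If $b$ had period $k$, then $\varepsilon_{j,n}=1$ for all multiples $j$ of $k$, which is impossible. So $d_j>0$ for every $j\ge1$, and $\varepsilon_{j,n}\to0$ as $n\to\infty$ for each fixed $j\ge1$.

For $|x|,|y|\le R$, the $j$th factor of $F_n(x,y)$ has modulus at most $1+C_R\,\varepsilon_{j,n}$. Its derivative in $y$ has modulus at most $C_R2^{-j}\varepsilon_{j,n}$. Therefore $F_n$ is locally uniformly bounded, and
\[
|\partial_yF_n(x,y)|\le C_R'\sum_{j=1}^{n-1}2^{-j}\varepsilon_{j,n}\longrightarrow0 .
\]
By Montel's theorem, a subsequence converges to an entire function $F$ of $x$ alone. Finally, $|\sin(\alpha+\im\beta)|^2\ge\sin^2\alpha+\beta^2$ for real $\alpha$ and $\beta$. Hence
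\[
|F_n(\im,0)|^2\ge\prod_{j=1}^{n-1}\bigl((1-\varepsilon_{j,n})^2+\varepsilon_{j,n}^2\bigr)\ge\exp\Bigl(-4\sum_{j=1}^{n-1}\varepsilon_{j,n}\Bigr)\ge\me^{-4C},
\]
and so $F(\im)\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:elliptic}]
This is the standard parametrix argument for elliptic regularity. Let $k(x)=\chi(x)|x|^s$. Since $(1-\chi(x))|x|^s$ is smooth, $k*\tau$ is smooth on $I$.

The Fourier transform of $|x|^s$ is even and homogeneous, so it equals $C_s|\xi|^{-1-s}$ away from the origin. Here $C_s\ne0$, because $|x|^s$ is not a polynomial. All derivatives of $(1-\chi(x))|x|^s$ of sufficiently high order are integrable. Hence $\widehat k(\xi)=C_s|\xi|^{-1-s}+O(|\xi|^{-N})$ for every $N$, as $|\xi|\to\infty$.

Let $E$ be the tempered distribution with $\widehat E(\xi)=C_s^{-1}(1-\chi(\xi))|\xi|^{1+s}$. It is smooth away from the origin. Since $\widehat E\,\widehat k-1$ is bounded and decays rapidly, $E*k-\delta_0$ is a smooth function. Thus $\tau$ differs from $E*(k*\tau)$ by a smooth function. As $k*\tau$ has compact support, the singular support of $E*(k*\tau)$ is contained in that of $k*\tau$ \cite[Thm.~4.2.5]{Hor}, which does not meet $I$.
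\end{proof}

\end{document}
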